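\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\D}{\Delta}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\orb}{orb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
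\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\title{Minimal model theorem for toric complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the minimal model conjecture, abundance included, for every complete intersection with terminal singularities in a projective simplicial toric variety. The characteristic, the dimension and the codimension are arbitrary, and the equations need be neither nef nor $\D$-regular. All the varieties met in the program are again toric complete intersections. For a $\D$-regular divisor, the case treated by Ishii, we also strengthen the conclusion: there is a $\bQ$-factorial minimal model with the abundance, or a $\bQ$-factorial Mori fibre space of relative Picard number one.
\end{abstract}

\maketitle
\setcounter{section}{-1}

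\section{\bf Introduction}

We work over an algebraically closed field $k$ and put no restriction on its characteristic. By a minimal model of a variety $X$ we mean a proper variety birational to $X$ with terminal singularities and nef canonical divisor. It has the abundance if a positive multiple of its canonical divisor is basepoint free. A Fano fibration is a projective morphism $\varphi:X'\to Z$ with $\varphi_*\cO_{X'}=\cO_Z$, $\dim Z<\dim X'$ and $-K_{X'}$ relatively ample. The minimal model conjecture, in the form considered in \cite{Ishii}, predicts a minimal model with the abundance when $\kappa(X)\geq 0$, and a terminal model with a Fano fibration when $\kappa(X)=-\infty$. Its strong form asks in addition that the models be $\bQ$-factorial and that the fibration have relative Picard number one.

In characteristic zero, varieties of general type and uniruled varieties were settled in \cite{BCHM}, and proofs of the whole conjecture have now appeared in the preprints \cite{OpenAI} and \cite{HJL}. In characteristic $p$, threefolds are treated for $p>5$ in \cite{HX}, \cite{Birkar} and \cite{BW}, and their abundance for $p>42$ in \cite{BWX}. A result valid in every dimension and characteristic is due to Ishii \cite{Ishii}. Using Reid's toric Mori theory \cite{Reid}, she proved the conjecture for $\D$-regular divisors of toric varieties, that is, for divisors transversal to all orbits. Over $\mathbb C$, Batyrev \cite{Batyrev} later described the models and the Kodaira dimension of these divisors by the Fine interior of the Newton polytope, and Hausen, Mauz and Wrobel \cite{HMW} computed the discrepancies of $\D$-regular complete intersections in characteristic zero.

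Here we remove from Ishii's theorem both the restriction on the codimension and the $\D$-regularity. We prove that \emph{the minimal model conjecture holds for every complete intersection with terminal singularities in a projective simplicial toric variety} (Theorem \ref{main} and Corollary \ref{MMC}). This applies, for instance, to every non-singular complete intersection of arbitrary effective divisors in a non-singular projective toric variety. For a $\D$-regular complete intersection with non-empty adjoint polytope we read off a minimal model and the Kodaira dimension from the Newton polytopes (Proposition \ref{polytope}). Finally, the models of \cite{Ishii} and \cite{Batyrev} need not be $\bQ$-factorial (Example \ref{nonfactorial}), and we prove that \emph{the strong form of the conjecture holds for every $\D$-regular divisor} (Theorem \ref{strong}). As existence statements these results are of interest in positive characteristic. In characteristic zero, what they add is the description of the models. We do not prove the conjecture for arbitrary varieties. Beyond $\D$-regular divisors, we obtain the strong form only under a hypothesis on the class group.

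The program of the ambient variety is run as a variation of a torus quotient, as in \cite{Thaddeus}, \cite{HK} and \cite{GW}. Two difficulties appear in higher codimension. After a flip the equations might acquire new components which meet the transform of $X$. Moreover the ambient program may end in a fibration, or lose $X$ in an exceptional locus, even when $X$ is of general type. Both are resolved by estimating the order of the Poincar\'e residue along a divisor in two ways: from above by a conductor, as in the theory of the different, and from below by a discrepancy of $X$. We use no resolution of singularities and no vanishing theorem of Kodaira type.

\section{\bf The minimal model theorem for toric complete intersections}

\begin{defn}\label{tci}
Let $V$ be a projective simplicial toric variety. An irreducible closed subvariety $X\subset V$ of codimension $c$ is a \emph{toric complete intersection} if it lies on effective Weil divisors $D_1,\dots,D_c$ with the following property. At every point of $X$ outside a closed subset of codimension at least two in $X$, the variety $V$ is non-singular and local equations of the $D_i$ have linearly independent differentials.
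\end{defn}

If $V$ is non-singular, every normal connected component of codimension $c$ of a scheme $D_1\cap\dots\cap D_c$ is an example. We do not require $X$ to meet the dense orbit.

\begin{say}
For a normal $\bQ$-Gorenstein variety $X$ and a prime divisor $Q$ on a normal variety mapping birationally to $X$, we write $a(Q,X)$ for the discrepancy. Terminal and canonical singularities are defined by using all such $Q$. The Kodaira dimension of a variety is computed on any proper model with canonical singularities. For a valuation $v=b\ord_Q$ with $b\in\bZ_{>0}$ put $A_X(v)=b(a(Q,X)+1)$, and for the trivial valuation put $A_X(v)=0$.
\end{say}

The next statement is a consequence of the negativity lemma, which holds in every characteristic \cite[2.3]{Birkar}.

\begin{lem}[{\cite[Lemma 3.38]{KM}}]\label{negativity}
Let $X\to Z\leftarrow X'$ be projective birational morphisms of normal varieties such that $-K_X$ and $K_{X'}$ are $\bQ$-Cartier and ample over $Z$. Then $a(Q,X)\leq a(Q,X')$ for every $Q$. The inequality is strict if one of the two morphisms is not an isomorphism over the generic point of the centre of $Q$ on $Z$. In particular, if $X$ is canonical (resp.\ terminal), then so is $X'$, and $X'\to Z$ is small.
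\end{lem}

\begin{say}\label{residue}
Let $W$ be an open subset of $\bA^s$ and let $F\subset W$ be the scheme defined by regular functions $f_1,\dots,f_c$. We call a point of $F$ \emph{simple} if $df_1,\dots,df_c$ are independent there. Let $Y$ be an irreducible component of $F$, with its reduced structure, whose generic point is simple. The other components may have any dimension. The \emph{residue form} is the rational form $\omega$ on $Y$ determined by
$$\omega\wedge df_1\wedge\dots\wedge df_c=dx_1\wedge\dots\wedge dx_s .$$
It generates the canonical sheaf at every simple point of $Y$.
\end{say}

\begin{lem}\label{conductor}
{\rm (i)} For every prime divisor $E$ on the normalization of $Y$ we have $\ord_E\omega\leq 0$. If equality holds, the generic point of $E$ maps to a simple point of $F$.

{\rm (ii)} If all points of codimension one of $Y$ are simple, then $Y$ is a normal open subscheme of $F$.
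\end{lem}

\begin{proof}
(i) Let $\xi$ be the image of the generic point of $E$, and let $\mathfrak p\subset\cO_{W,\xi}$ be the ideal of $Y$, a prime of height $c$. Adding elements of $\mathfrak p^2$ to the $f_i$ changes neither $\omega$ nor the differentials at $\xi$. By prime avoidance \cite[Theorem 124]{Kaplansky} we can do this successively so that $f_1,\dots,f_c$ becomes a regular sequence. Then $B=\cO_{W,\xi}/(f_1,\dots,f_c)$ is a one-dimensional Gorenstein ring, and its dualizing module has a generator which restricts to $\omega$.

Let $C$ be the normalization of $B/\mathfrak pB$. By duality for the finite map $B\to C$, the canonical module of $C$ consists of the forms $\psi(1)\omega$ with $\psi\in\Hom_B(C,B)$. Choose $\psi$ such that this form is a generator at $E$. Then $\ord_E\omega=-\ord_E\psi(1)\leq 0$. If equality holds, $\psi(1)$ is a unit of $B$. It is annihilated by $\mathfrak p$, so $\mathfrak pB=0$. Hence $\psi$ is multiplication by a unit of $B$, and $C=B$. Thus $B$ is regular, and $\xi$ is simple because $k$ is perfect.

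(ii) Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2} says that the zero set of $c$ non-units in a complete Noetherian local domain of dimension $s$ cannot be disconnected by removing a closed subset of dimension less than $s-c-1$. Let $F_1$ be the union of the other components of $F$. By assumption $\dim (Y\cap F_1)\leq s-c-2$. Applying the theorem to the completed local rings of $W$, we get $Y\cap F_1=\emptyset$. So $F$ is a local complete intersection along $Y$, non-singular in codimension one, and Serre's criterion applies.
\end{proof}

\begin{say}\label{GIT}
We recall the quotient description of toric varieties \cite[Chapters 5 and 14]{CLS}. Let a torus $G$ with character lattice $\Lambda$ act on $\bA=\bA^s$ so that the coordinate $x_j$ has degree $w_j\in\Lambda$. Assume that the $w_j$ span $\Lambda_\bQ$ and that $k[\bA]^G=k$. For a set $I$ of indices put $\bA_I=\{x\mid x_i\neq0\text{ for }i\in I\}$. For an invariant closed subvariety $Y$ and $\theta\in\Lambda_\bQ$, the semistable locus is
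$$Y(\theta)=\{x\in Y\mid \theta\text{ lies in the cone generated by the $w_j$ with }x_j\neq 0\}.$$
The quotient $Y(\theta)\git G=\Proj\bigoplus_m k[Y]_{m\theta}$ is a closed subvariety of $\bA(\theta)\git G$, since $G$ is linearly reductive.

A \emph{wall} is a hyperplane of $\Lambda_\bQ$ spanned by some of the $w_j$. We call $\chi\in\Lambda_\bQ$ \emph{general} if it lies on no wall. For such $\chi$ the stabilizers on $\bA(\chi)$ are finite, the quotient is geometric, and $\bA(\chi)/G$ is a projective simplicial toric variety if it is not empty. For $d\in\Lambda$ let $L_d$ be the sheaf on $Y(\chi)/G$ of homogeneous functions of degree $d$.
\end{say}

\begin{defn}
A \emph{presentation} of a variety $X$ consists of an action as in \ref{GIT}, homogeneous polynomials $f_1,\dots,f_c$ with zero scheme $F$, an irreducible component $Y$ of $F$, and a general $\chi$, such that:

(1) $X\simeq Y(\chi)/G$;

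(2) outside a closed subset of codimension at least two, the points of $Y(\chi)$ are simple and have trivial scheme-theoretic stabilizer.

\noindent We put $d_i=\deg f_i$ and $\gamma=\sum d_i-\sum w_j$.
\end{defn}

Given a presentation, choose homogeneous rational functions $y_1,\dots,y_\rho$ on $Y$ whose degrees form a basis of $\Lambda$. Then $k(Y)=k(X)(y_1,\dots,y_\rho)$. We write $\dlog y$ for the exterior product of the $dy_i/y_i$.

\begin{lem}\label{presentation}
A variety is isomorphic to a toric complete intersection of codimension $c$ if and only if it has a presentation with $c$ equations. In this case $X$ and $Y(\chi)$ are normal, and $d\mapsto L_d$ is a homomorphism from $\Lambda$ to the group of $\bQ$-Cartier divisor classes of $X$. The equation
\begin{equation}\label{adjunction}
h\,\omega^m=\sigma\otimes(\dlog y)^m
\end{equation}
defines an isomorphism $L_{m\gamma}\simeq\cO_X(mK_X)$, $h\mapsto\sigma$.
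\end{lem}

\begin{proof}
Let $X\subset V$ be as in \ref{tci}, and let $N$ and $M$ be the lattices of one-parameter subgroups and characters of $V$. Enlarge the set of primitive ray generators to a generating set $\nu_1,\dots,\nu_s$ of $N$. Then $\Lambda=\bZ^s/M$ is free. Describe a polytope whose dual fan is that of $V$ by inequalities $(\nu_j,m)\geq-a_j$, where those for the added vectors hold strictly on it. For $\chi=\sum a_jw_j$ we have $V=\bA(\chi)/G$, and a small change of the $a_j$ makes $\chi$ general. Over the non-singular locus of $V$ the quotient map is a torsor. Take for $f_i$ an equation of the pull-back of $D_i$, and for $Y$ the closure of the preimage of $X$. Conversely, a presentation gives divisors on the image of the free locus in $\bA(\chi)/G$, and their closures satisfy \ref{tci}.

Normality follows from Lemma \ref{conductor}(ii). Outside codimension two, $X$ is non-singular, $Y(\chi)\to X$ is a Zariski locally trivial torsor, and $\omega$ is a nowhere vanishing form of degree $-\gamma$. This gives the additivity of $L_d$ and the isomorphism \eqref{adjunction}. For sufficiently divisible $m$, the sheaf $L_{md}$ is generated near any point by a Laurent monomial in the coordinates not vanishing there.
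\end{proof}

We use the notation $L_d$ also for $d\in\Lambda_\bQ$.

\begin{say}\label{wall}
{\bf Crossing a wall.} Fix a presentation of $X$. Suppose that $\theta=\chi+t\gamma$, $t>0$, is the first point of the ray $\chi+\bQ_{\geq0}\gamma$ on a wall, and that it lies on only one wall $H$. Let $\lambda:\Lambda\to\bZ$ be the primitive linear form which vanishes on $H$ and has $\lambda(\gamma)<0$. Put $\chi_+=\theta+\epsilon\gamma$ for small $\epsilon>0$. We call $x_j$ \emph{positive}, \emph{neutral} or \emph{negative} according to the sign of $\lambda(w_j)$.

A set of weights whose cone contains $\theta$ spans either $H$ or $\Lambda_\bQ$. Therefore $\bA(\theta)$ is covered by $\bA(\chi)\cap\bA(\chi_+)$, which is the $\theta$-stable locus, and by the open sets $\bA_I$, where $I$ consists of neutral indices and the $w_i$, $i\in I$, generate a cone containing $\theta$. For such $I$ these weights span $H$, and $\theta$ is in the relative interior of their cone. So a point of $\bA_I$ lies in $\bA(\chi)$ exactly when some positive coordinate is non-zero, and in $\bA(\chi_+)$ exactly when some negative coordinate is non-zero.

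The inclusion $Y(\chi)\subset Y(\theta)$ induces a surjective morphism
$$\varphi:X\longrightarrow Z=Y(\theta)\git G ,$$
which is an isomorphism over the stable locus. For $d\in H$ a multiple of $L_d$ is trivialized over the image of $Y\cap \bA_I$ by a Laurent monomial in the $x_i$, $i\in I$. Hence $L_d$ is numerically trivial over $Z$. Since $L_\chi=L_\theta-tK_X$ is ample, $-K_X$ is ample over $Z$. In the same way $L_\gamma$ is ample over $Z$ on $Y(\chi_+)/G$.
\end{say}

The following lower bound is the counterpart of Lemma \ref{conductor}(i). The extra variables will be needed only in Section 3.

\begin{lem}\label{lower}
Fix a presentation of $X$. Let $z$ be a finite, possibly empty, list of indeterminates, and let $E$ be a prime divisor on a normal variety with function field $k(Y)(z)$. Suppose that $\ord_E$ has a centre on $Y(\chi)$ or, in the situation of \ref{wall}, on $Y(\theta)$. Then its restriction $v$ to $k(X)$ is trivial or divisorial, and
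$$\ord_E(\omega\wedge\dlog z)+1\geq A_X(v).$$
The inequality is strict if the centre is not on $Y(\chi)$.
\end{lem}

\begin{proof}
If $v$ is non-trivial, its residue field has transcendence degree $\dim X-1$ by Abhyankar's inequality. Then $v=b\ord_Q$ by Zariski's lemma \cite[Lemma 2.45]{KM}.

We first find a set $I'$ with $\bA_{I'}\subset\bA(\chi)$ and a number $\mu\geq0$ such that
$$\ord_Ex_j\geq\mu\lambda(w_j)\ \text{ for all }j,\quad\text{with equality for }j\in I'.$$
If the centre is on $Y(\chi)$, take $\mu=0$, so that $\lambda$ plays no role, and $I'=\{j\mid\ord_Ex_j=0\}$. Otherwise the centre lies on some $\bA_I$ as in \ref{wall}, and all positive coordinates vanish at it. They do not all vanish on $Y$. Let $\mu>0$ be the minimum of $\ord_Ex_j/\lambda(w_j)$ over the positive coordinates, attained at $j_0$, and take $I'=I\cup\{j_0\}$.

The coordinate ring of the affine open set $X'=(Y\cap\bA_{I'})/G$ is spanned by Laurent monomials of degree zero whose denominators involve only the $x_j$ with $j\in I'$. Hence $v$ has a centre on $X'$. For suitable $m>0$ there is a Laurent monomial $h$ of degree $m\gamma$ in the $x_j$, $j\in I'$. It satisfies $\ord_Eh=m\mu\lambda(\gamma)\leq0$, with strict inequality if $\mu>0$. The form $\sigma$ corresponding to $h$ generates $\cO(mK_X)$ on $X'$.

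If $v=b\ord_Q$, take local coordinates $\pi,u_2,u_3,\dots$ at a general point of $Q$ with $Q=\{\pi=0\}$, and put $\eta=\dlog\pi\wedge du_2\wedge du_3\wedge\cdots$. If $v$ is trivial, put $\eta=du_1\wedge du_2\wedge\cdots$ for a separating transcendence basis of $k(X)$. In both cases $\sigma=e\,\eta^m$ with $v(e)=mA_X(v)$. The $u_i$ are regular along $E$, and a product of regular and logarithmic differentials has at most a simple pole. So $\ord_E(\eta\wedge\dlog y\wedge\dlog z)\geq-1$. Now \eqref{adjunction} gives
$$m\ord_E(\omega\wedge\dlog z)\geq mA_X(v)-m-\ord_Eh. \qedhere$$
\end{proof}

\begin{prop}\label{step}
In the situation of \ref{wall}, assume that $X$ has canonical singularities. Then $Y(\theta)$ is a normal open subscheme of $F$, we have $\varphi_*\cO_X=\cO_Z$, and one of the following holds.

{\rm (a)} $Y(\chi_+)\neq\emptyset$. Replacing $\chi$ by $\chi_+$ gives a presentation of $X_+=Y(\chi_+)/G$. Both $X$ and $X_+$ map birationally to $Z$, and $K_{X_+}$ is ample over $Z$.

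{\rm (b)} $Y(\chi_+)=\emptyset$, the set $Y(\theta)\setminus Y(\chi)$ has codimension at least two, and $\varphi$ is a Fano fibration.

{\rm (c)} $Y(\chi_+)=\emptyset$ and $\varphi$ is birational. The variety $Z$ has a presentation given by the lattice $\Lambda'=\Lambda\cap H$, the neutral coordinates, and the restrictions of the $f_i$ with $\lambda(d_i)=0$. Its sheaves are $L'_d=\varphi_*L_d$ for $d\in\Lambda'$.
\end{prop}

\begin{proof}
Let $E$ be a prime divisor on the normalization of $Y(\theta)$ lying over the complement of $Y(\chi)$. Lemmas \ref{conductor} and \ref{lower} give
$$1\geq\ord_E\omega+1>A_X(v).$$
Since $X$ is canonical, $A_X(v)\geq1$ for non-trivial $v$. So $v$ is trivial, $\ord_E\omega=0$, and the generic point of $E$ maps to a simple point. Thus every point of codimension one of $Y(\theta)$ is simple, and Lemma \ref{conductor}(ii) proves the first assertion.

For $E$ as above, the order of a homogeneous function along $E$ depends only on its degree, because $v$ is trivial. This defines a linear form on $\Lambda$. It vanishes on the $w_i$, $i\in I$, where $E$ meets $\bA_I$, and it is positive on the weight of some positive coordinate. Therefore
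\begin{equation}\label{order}
\ord_Eh=\mu\,\lambda(\deg h)\quad\text{for all homogeneous $h\in k(Y)^*$, with }\mu>0 .
\end{equation}
In particular homogeneous rational functions with degree in $H$ have neither zeros nor poles along $E$. Normality now gives $\varphi_*\cO_X=\cO_Z$.

\smallskip
\emph{Case 1: $Y(\chi_+)\neq\emptyset$.} A divisor $E$ as above cannot exist, since by \eqref{order} it would force all negative coordinates to vanish on $Y$. Hence $Y(\chi_+)\setminus Y(\chi)$ has codimension at least two, and $\chi_+$ gives a presentation. The stable locus $Y(\chi)\cap Y(\chi_+)$ is not empty, so both morphisms to $Z$ are birational. As $K_{X_+}=L_\gamma$, we obtain (a).

\smallskip
\emph{Case 2: $Y(\chi_+)=\emptyset$.} The sets $\bA_I$ cover $Y(\theta)$, and the negative coordinates vanish on $Y$. So $\lambda$ grades $k[Y]$ and the normal domains $k[Y\cap\bA_I]$ by non-negative integers. Let $\bA'\subset\bA$ be the subspace on which all but the neutral coordinates vanish, and let $Y'$ be the scheme $Y\cap\bA'$. The coordinate rings of $Y'$ and of $Y'\cap\bA_I$ are the parts of degree zero of the rings above. Hence $Y'$ is integral, and $Y'(\theta)=Y(\theta)\setminus Y(\chi)$ is normal.

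Let $G'$ be the torus with character lattice $\Lambda'$. The point $\theta$ is general for its action on $\bA'$, and $Z=Y'(\theta)/G'$. Consequently $\dim X-\dim Z=\dim Y-\dim Y'-1$. If this number is positive, we are in case (b).

Otherwise $\varphi$ is birational and $Y'(\theta)$ is the unique divisor $E$. The scheme $F'=F\cap\bA'$ is defined by the $f_i$ with $\lambda(d_i)=0$, since the other $f_i$ vanish on $\bA'$. It contains $Y'(\theta)$ as an open subscheme. On $\bA'$ the derivative $\partial f_i/\partial x_j$ vanishes unless $\lambda(d_i)=\lambda(w_j)$. So the generic point of $Y'$, which is simple for $F$, is simple for $F'$. It follows that all non-singular points of the normal variety $Y'(\theta)$ are simple for $F'$.

It remains to consider the stabilizers. Outside codimension two, $Z$ is covered by open sets $U$ over which $\varphi$ is an isomorphism and $Y(\chi)\to X$ is a trivial torsor. Over $U$ there are homogeneous units on $Y(\chi)$ of every degree $d\in\Lambda'$. By \eqref{order} they extend to units on $Y(\theta)$, and so restrict to units on $Y'(\theta)$. Thus $G'$ acts freely over $U$. The same extension across $E$ shows that $\varphi_*L_d=L'_d$. This proves (c).
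\end{proof}

\begin{thm}\label{main}
Let $X\subset V$ be a toric complete intersection of codimension $c$ with canonical singularities. Then there is a finite sequence of birational maps
$$X=X_1\dashrightarrow X_2\dashrightarrow\cdots\dashrightarrow X_r$$
with the following properties.

{\rm (i)} Each map is given by projective birational morphisms $X_i\to Z_i\leftarrow X_{i+1}$ of normal varieties. The divisors $-K_{X_i}$ and $K_{X_{i+1}}$ are ample over $Z_i$, and the second morphism is small, possibly an isomorphism.

{\rm (ii)} Each $X_i$ is a toric complete intersection of codimension at most $c$ with canonical singularities. If $X$ is terminal, so is $X_i$.

{\rm (iii)} Either a positive multiple of $K_{X_r}$ is basepoint free, or there is a Fano fibration $X_r\to Z_r$.

{\rm (iv)} If $\Cl(V)_\bQ\to\Cl(X)_\bQ$ is surjective, then all the $X_i$ are $\bQ$-factorial and all the morphisms $X_i\to Z_i$ have relative Picard number one.
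\end{thm}

\begin{proof}
Take the presentation constructed in Lemma \ref{presentation}. Move $\chi$ slightly so that it avoids the proper subspaces $(H\cap H')+\bQ\gamma$, where $H\neq H'$ are walls. Then the ray $\chi+\bQ_{\geq0}\gamma$ meets the walls one at a time.

We follow the ray and apply Proposition \ref{step} at each wall. In case (a) we pass to $X_+$ and continue along the same ray. In case (b) we stop. In case (c) we pass to $Z$ and start again with its presentation; note that $K_Z$ is $\bQ$-Cartier by Lemma \ref{presentation}. By Lemma \ref{negativity} the new variety is canonical, or terminal if $X$ is, so the proposition remains applicable. Steps in which $\varphi$ is an isomorphism do not change the variety and are omitted from the sequence. This gives (i) and (ii).

A ray meets finitely many walls, and case (c) lowers the rank of $\Lambda$. So the process ends, either in case (b) or with a presentation whose ray meets no wall. In the latter situation, every cone generated by weights which contains $\chi$ contains the whole ray, and hence $\gamma$. At each point of $Y(\chi)$ there is then a non-vanishing monomial whose degree is a positive multiple of $\gamma$. This proves (iii).

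Under the hypothesis of (iv) the classes $L_d$ span $\Cl(X)_\bQ$. No step extracts a divisor, so this property is preserved in case (a). It is also preserved in case (c), because $\Lambda_\bQ=\Lambda'_\bQ\oplus\bQ\gamma$ and $L_\gamma$ pushes forward to $K_Z$, which is one of the $L'_d$. The $L_d$ are $\bQ$-Cartier, and those with $d\in H$ are numerically trivial over $Z$. This proves (iv).
\end{proof}

By the weak Lefschetz theorem, the hypothesis of (iv) holds if $V$ and $X$ are non-singular, the $D_i$ are ample with $X=D_1\cap\dots\cap D_c$, and $\dim X\geq3$.

\begin{cor}\label{MMC}
Let $X$ be a toric complete intersection with terminal singularities. For $\kappa(X)\geq0$ the variety $X_r$ is a projective minimal model of $X$ with the abundance. For $\kappa(X)=-\infty$ it is a projective terminal model with a Fano fibration.
\end{cor}

\begin{proof}
We have $\kappa(X)=\kappa(X_r)$. This is non-negative in the first alternative of Theorem \ref{main}(iii) and is $-\infty$ in the second.
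\end{proof}

Effective Cartier divisors $D_1,\dots,D_c$ on the toric variety of a fan $\D$ are called \emph{$\D$-regular} if, for each $\tau\in\D$, the scheme $D_1\cap\dots\cap D_c\cap\orb(\tau)$ is empty or smooth of codimension $c$ in $\orb(\tau)$. For $c=1$ the next statement is \cite[Corollary 1.13]{Ishii}.

\begin{cor}\label{regular}
The minimal model conjecture holds for each irreducible component of the intersection of $\D$-regular divisors $D_1,\dots,D_c$ on any proper toric variety.
\end{cor}

\begin{proof}
Pull the divisors back to a non-singular projective subdivision of $\D$. Each orbit maps smoothly onto an orbit, so they remain regular. Their intersection is then smooth of codimension $c$. Before and after the subdivision, every component meets the dense orbit. So Corollary \ref{MMC} applies to a birational model of the given component.
\end{proof}

\section{\bf Newton polytopes and divisors}

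\begin{say}\label{newton}
Let $M$ and $N$ be dual lattices of rank $n$, and let $T=\Spec k[M]$. For $\nu\in N$ and a polytope $P\subset M_\bR$ write $\nu(P)$ for the minimum of $\nu$ on $P$. Take $c<n$ Laurent polynomials with Newton polytopes $P^{(1)},\dots,P^{(c)}$, and put $P=\sum P^{(i)}$. Let $\D$ be a non-singular projective fan refining the dual fan of $P$, with primitive ray generators $\nu_1,\dots,\nu_s$. Its toric variety is $V=\bA(\chi^0)/G$, where $\Lambda=\Pic V$ and $\chi^0=\sum a_jw_j$ is a sufficiently general ample class.

Replacing each $m\in P^{(i)}\cap M$ by $\prod_jx_j^{(\nu_j,m)-\nu_j(P^{(i)})}$ turns the $i$-th Laurent polynomial into a homogeneous polynomial $f_i$. We assume that the resulting divisors are $\D$-regular, and we let $X$ be a component of their intersection. The polytope of the adjoint class $\gamma$ is
$$\Box=\{m\in M_\bR\mid(\nu_j,m)\geq\nu_j(P)+1\text{ for all }j\}.$$
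It is the Fine interior of $P$ (see \cite{Batyrev}). Let $\Box(\epsilon)$ be obtained by subtracting $\epsilon a_j$ from the right hand side of the $j$-th inequality.
\end{say}

For $c=1$, the construction in the next proposition is a form of Ishii's puffing up \cite[Section 3]{Ishii}, and the formula is Batyrev's \cite{Batyrev}.

\begin{prop}\label{polytope}
{\rm (i)} Suppose that $\Box\neq\emptyset$. For small $\epsilon>0$, the closure of $X\cap T$ in the toric variety of $\Box(\epsilon)$ is a minimal model of $X$ with the abundance, and
$$\kappa(X)=\min_{S\subset\{1,\dots,c\}}\Bigl(\dim\Bigl(\Box+\sum_{i\in S}P^{(i)}\Bigr)-|S|\Bigr).$$

{\rm (ii)} Suppose that all the $P^{(i)}$ have dimension $n$. Then case {\rm (c)} can occur in the program only if $X$ is rational. We have $\kappa(X)=-\infty$ if $\Box=\emptyset$, and $\kappa(X)=\min(\dim\Box,n-c)$ otherwise.
\end{prop}

\begin{proof}
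No coordinate vanishes identically on $Y$. So $Y(\theta)\neq\emptyset$ exactly when $\theta$ is an effective class on $V$.

(i) The class $\gamma$ is effective, so only case (a) occurs. The last model is $Y(\gamma+\epsilon\chi^0)/G$, which is the stated closure. For divisible $m$ the lattice points of $m\Box$ generate $\cO(mK_{X_r})$. Thus $\kappa(X)$ is the dimension of the image of $X\cap T$ under the corresponding monomial map.

Subdivide $\D$ so that $\Box$ is the polytope of a nef divisor $L$, and let $L'$ be ample. Then $\kappa(X)$ is the largest $e$ with $L^e\cdot L'^{\,n-c-e}\cdot X>0$. This intersection number is the same for all components $X$. Indeed, the linear systems are basepoint free, so the family of their smooth complete intersections has irreducible total space. The sum over the components is a mixed volume of the $P^{(i)}$, of $e$ copies of $\Box$ and of $n-c-e$ polytopes of dimension $n$. A mixed volume is positive if and only if, for every $j$, any $j$ of its arguments have a sum of dimension at least $j$ \cite[Theorem 5.1.8]{Schneider}. For subfamilies of the $P^{(i)}$ this condition holds because $X\neq\emptyset$. The remaining conditions give the formula.

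(ii) Consider the first wall which is not of type (a). There is no negative coordinate, and every coordinate occurs in every $f_i$. Hence $\lambda(d_i)>0$ for all $i$. In case (c) no equation is left, so $Z$ is toric. If $\Box=\emptyset$, such a wall exists, and both (b) and (c) give $\kappa(X)=-\infty$. The last formula follows from (i).
\end{proof}

\begin{say}\label{setting}
From here until the proof of Theorem \ref{strong} we assume:
$$c=1,\qquad \dim P=n\geq4,\qquad X\text{ is not rational.}$$
We write $f=f_1$ and denote by $P_j$ the face of $P$ on which $\nu_j$ is minimal. The monomial of a point $m\in P\cap M$ is prime to $x_j$ exactly when $m\in P_j$.

The part of the Laurent polynomial supported on a face is square free, by $\D$-regularity. If the face has dimension at least two, this part is irreducible. Indeed, its zero set has a smooth toric compactification which is the preimage of an ample divisor under a birational morphism, and is therefore connected. In particular $Y=\{f=0\}$.

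By Proposition \ref{polytope}(ii) the program stays on one ray. It ends with a terminal variety $X_r=Y(\chi)/G$ in one of two ways.

\emph{The minimal case:} $K_{X_r}$ is semi-ample. We put $\theta=\chi$, $Z=X_r$ and $\varphi=\mathrm{id}$.

\emph{The fibre case:} the last wall is of type (b). We use the notation of \ref{wall} for it.

In both cases $\theta=\chi^0+t\gamma$ with $t\geq0$. A \emph{chart} is an open set $W=\bA_I$ such that $\theta$ lies in the cone of the $w_i$, $i\in I$, where in the fibre case $I$ must consist of neutral indices. The charts cover $\bA(\theta)$, and the affine varieties $Z_W=(Y\cap W)\git G$ cover $Z$. We fix a chart and let $J$ be the complement of $I$. An index $j\in J$ is \emph{special} if $P_j$ is an edge of lattice length at least two.

We shall use the following remark several times. If a field is generated over $k$ by algebraically independent elements which are homogeneous for a torus action, then its invariant subfield is rational. Indeed, that subfield is generated by the Laurent monomials of degree zero.
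\end{say}

The first step in the proof of the next lemma is the $\ell$-adic form of the Lefschetz theorem of \cite{DK}.

\begin{lem}\label{lefschetz}
The prime divisors contained in $X_r\setminus T$ span $\Cl(X_r)_\bQ$.
\end{lem}

\begin{proof}
It is enough to show that $\Pic(X^\circ)_\bQ=0$ for $X^\circ=X\cap T$. We use cohomology with coefficients in $\bQ_\ell$, where $\ell\neq\operatorname{char}k$, and omit Tate twists.

The divisor $X$ is the preimage of an ample divisor on the toric variety of $P$. Let $U$ be the affine complement of that ample divisor, and let $j:T\to V$ and $\iota:T\setminus X\to U$ be the inclusions. The group $H^i_c(V\setminus X,Rj_*\bQ_\ell)=H^i_c(U,R\iota_*\bQ_\ell)$ is dual to $H^{2n-i}(U,\iota_!\bQ_\ell)$. By Artin's theorem on affine varieties it vanishes for $i<n$. Since $X$ and the toric boundary have normal crossings, $Rj_*\bQ_\ell$ commutes with restriction to $X$. Therefore $H^i(T)\to H^i(X^\circ)$ is surjective for $i\leq n-2$, and in particular for $i=1,2$.

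Take a class in $H^i(X)$, where $i=1,2$, and lift its restriction to an element $\zeta\in H^i(T)=\bigwedge^iM\otimes\bQ_\ell$. If $\tau\in\D$ has dimension $i$ and $\orb(\tau)$ meets $X$, then the iterated residue of $\zeta$ along $\orb(\tau)$ is zero. This residue is the value of $\zeta$ on the exterior product of the generators of $\tau$. For each edge $e$ of $P$, apply this to the faces of an $(n-1)$-dimensional cone of $\D$ contained in the normal cone of $e$. We find that $\zeta$ vanishes on $\bigwedge^i(e^\perp)$. Since $P$ has $n$ independent edge directions and $i<n$, we get $\zeta=0$.

Thus $H^i(X)\to H^i(X^\circ)$ is zero for $i=1,2$. By the Gysin sequence, $H^1(X)=0$ and $H^2(X)$ is spanned by the components of $X\setminus T$. The first fact implies that $\Pic(X)\otimes\bQ_\ell$ embeds in $H^2(X)$, and the second then shows that these components span $\Pic(X)_\bQ$.
\end{proof}

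For $S\subset J$ let $\mult_Sf$ be the least total degree, in the variables $x_j$ with $j\in S$, of a monomial of $f$.

\begin{lem}\label{multiplicity}
{\rm (i)} If $S\subset J$ has two elements, then $\mult_Sf=0$.

{\rm (ii)} If $S=\{j,j',l\}\subset J$ has three elements, where $j,j'$ are special and $P_j\neq P_{j'}$, then $\mult_Sf\leq1$.
\end{lem}

\begin{proof}
In both cases we have to show that $|S|-\mult_Sf\geq2$. Write $\sum_{i\in S}\nu_i=\sum_i\mu_i\nu_i$, where the $\mu_i$ are non-negative integers supported on the rays of one cone of $\D$. This relation defines a linear form $\ell:\Lambda\to\bZ$ with $\ell(w_i)=1-\mu_i$ for $i\in S$ and $\ell(w_i)=-\mu_i$ otherwise. Some monomial of $f$ is prime to all $x_i$ with $\mu_i>0$. Hence $\mult_Sf=\ell(\deg f)$, and
$$|S|-\mult_Sf=\sum_i\mu_i-\ell(\gamma).$$
If $\ell=0$, this equals $|S|$ and we are done.

Let $\ell\neq0$. The ample class $\chi^0$ is in the interior of the cone generated by the $w_i$ with $\mu_i=0$, so $\ell(\chi^0)>0$. Since $S\cap I=\emptyset$, we have $\ell(\theta)\leq0$. It follows that $\ell(\gamma)\leq-1$. The inequality can therefore fail only if all $\mu_i$ are zero and $\ell(\gamma)=-1$. Then $f$ is a form of degree $|S|-1$ in the $x_i$, $i\in S$, over the field $K$ generated by the other coordinates. We show that $X$ is then rational, contrary to \ref{setting}.

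In (i) the form is linear, so $k(Y)=K(x_i)$ for an $i\in S$, and the remark in \ref{setting} applies.

In (ii) the edges $P_j$ and $P_{j'}$ meet in a vertex, by (i). Let $\fm$ be its monomial. Up to a constant,
$$f|_{x_j=0}=\fm\prod_{i=1}^{e}(1-\alpha_iu/v),$$
where $e\geq2$, the $\alpha_i\in k^*$ are distinct, and $u,v$ are coprime monomials of the same degree with $x_{j'}\mid u$ and $v^e\mid\fm$. As $\fm\in Kx_l^2$, we get $e=2$, $u\in Kx_{j'}$ and $v\in Kx_l$. So $x_j$ and the two binomials $\beta_i=v-\alpha_iu$ are linear coordinates over $K$. The form $f$ is a multiple of $\beta_1\beta_2$ modulo $x_j$, so it has degree one in $\beta_2$. Hence $k(Y)=K(x_j,\beta_1)$, and the remark applies again.
\end{proof}

\begin{lem}\label{factor}
Suppose that $J$ contains a special index. Then in $k[W]$ we can write
$$f=b_0b_1\cdots b_q-a_0a_1\cdots a_p$$
with homogeneous factors, none of which vanishes identically on $Y$. Here $a_1,\dots,a_p$ are the coordinates with special index. For each special $j$, the polynomial $f|_{x_j=0}$ is a unit of $k[W]$ times a product of pairwise non-associated irreducible binomials taken from $b_1,\dots,b_q$.
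\end{lem}

\begin{proof}
Let $\mathcal E$ be the set of edges $P_j$ with $j$ special. Any two of them meet, by Lemma \ref{multiplicity}(i). Suppose that three of them, $P_j,P_{j'},P_l$, form a triangle. A monomial lying on at most one side is divisible by two of $x_j,x_{j'},x_l$. At the vertex $P_j\cap P_{j'}$ the exponent of $x_l$ is at least two, because it increases at each lattice step along $P_j$ from the other end. The same holds at the other two vertices. This contradicts Lemma \ref{multiplicity}(ii). So all the edges in $\mathcal E$ have a common vertex. Let $\fm$ be its monomial; we may assume that it has coefficient one in $f$.

The part of $f$ supported on $e\in\mathcal E$ is
$$\fm\,v_e^{-r_e}\prod_{i=1}^{r_e}\beta_{e,i},\qquad\beta_{e,i}=v_e-\alpha_{e,i}u_e .$$
Here $r_e\geq2$ is the length of $e$, and the $\alpha_{e,i}\in k^*$ are distinct. The quotient $u_e/v_e$ of coprime monomials represents the primitive vector along $e$, so the $\beta_{e,i}$ are irreducible. We have $v_e^{r_e}\mid\fm$. If $j$ is special and $P_j\neq e$, then $x_j\mid u_e$.

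For $e=P_j$ and $e'=P_{j'}\neq e$ in $\mathcal E$, the monomials $v_e$ and $v_{e'}$ are coprime in $k[W]$. Suppose on the contrary that $x_l$ divides both, with $l\in J$. Then $l\neq j,j'$. The monomial $\fm(u_e/v_e)^i$ is divisible by $x_{j'}^ix_l^{r_e-i}$, and similarly on $e'$. All other monomials of $f$ are divisible by $x_jx_{j'}$. This again contradicts Lemma \ref{multiplicity}(ii).

Therefore $b_0=\fm/\prod_ev_e^{r_e}$ lies in $k[W]$. Let $b_1,\dots,b_q$ be all the $\beta_{e,i}$. For special $j$ and $e\neq P_j$ we have $\beta_{e,i}\equiv v_e$ modulo $x_j$. Hence $b_0\cdots b_q\equiv f$ modulo each special coordinate, and this defines $a_0$. The product $b_0\cdots b_q$ is not divisible by $f$, so no factor vanishes on $Y$. Finally, for special $j$ and $e=P_j$, the monomial $\fm v_e^{-r_e}$ is a unit on $W$ by Lemma \ref{multiplicity}(i).
\end{proof}

\section{\bf The construction of a $\bQ$-factorial model}

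\begin{say}
We keep the assumptions of \ref{setting}. Let $\Gamma$ be the free abelian group on the prime divisors contained in $X_r\setminus T$. We shall prove that the $\cO_Z$-algebra
$$\cR=\bigoplus_{D\in\Gamma}\varphi_*\cO_{X_r}(D)$$
is locally finitely generated, and then obtain the model as a quotient of its spectrum. The idea is to resolve the equation of Lemma \ref{factor} into a larger complete intersection, to which Lemmas \ref{conductor} and \ref{lower} apply once more.

Fix a chart $W$ and put $Y_W=Y\cap W$. This variety is normal, and outside codimension two it is a torsor over $\varphi^{-1}(Z_W)$. We may therefore identify the divisors of $\varphi^{-1}(Z_W)$ with the invariant divisors of $Y_W$. If $j\in J$ is not special, then $\dv(x_j)$ is prime or zero on $Y_W$, by \ref{setting} and Lemma \ref{multiplicity}(i).
\end{say}

\begin{say}\label{construction}
{\bf The construction.} Suppose that there are special indices, and use the notation of Lemma \ref{factor}. Put $a=a_0\cdots a_p$. A point of codimension one of $Y_W$ is simple. So at such a point at most one of the $a_i$ vanishes, or at most one of the $b_l$ does. It follows that the effective divisors $B_{il}=\min(\dv a_i,\dv b_l)$ satisfy
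$$\dv a_i=\sum_{l=0}^qB_{il},\qquad\dv b_l=\sum_{i=0}^pB_{il}.$$
For special $j$, every prime component of $\dv(x_j)$ is one of the $B_{il}$ with $i,l\geq1$. Take indeterminates $z=(z_{il})_{i,l\geq1}$ and define
$$R=\bigoplus_{e\in\bZ^{pq}}H^0\Bigl(Y_W,\cO\Bigl(\sum_{i,l\geq1}e_{il}B_{il}\Bigr)\Bigr)z^e\ \subset\ k(Y)(z).$$
The torus $\widetilde G=G\times\Gm^{pq}$ acts on $R$. For $i,l\geq1$ put
$$z_{i0}=\frac{a_i}{z_{i1}\cdots z_{iq}},\qquad z_{0l}=\frac{b_l}{z_{1l}\cdots z_{pl}},\qquad z_{00}=\frac{a_0}{z_{01}\cdots z_{0q}}.$$
For all $i,l\geq0$ the element $z_{il}$ lies in $R$, as a section with zero divisor $B_{il}$. Let $R'\subset R$ be the $k[Y_W]$-algebra which they generate. If there is no special index, we put $p=q=0$ and $R=k[Y_W]$.
\end{say}

\begin{claim}\label{finite}
The $k$-algebra $R$ is finitely generated.
\end{claim}

\begin{proof}
We may assume that there are special indices. Let $\widetilde F\subset W\times\bA^{(p+1)(q+1)}$ be defined by
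\begin{equation}\label{matrix}
a_i=\prod_{l=0}^qz_{il}\quad(0\leq i\leq p),\qquad b_l=\prod_{i=0}^pz_{il}\quad(0\leq l\leq q).
\end{equation}
Where $a\neq0$, we can use all these equations except the one for $b_0$ to eliminate the $z_{il}$ having an index zero. The remaining equation becomes $f/(b_1\cdots b_q)=0$. Up to sign, the residue of the volume form becomes $dx_1\wedge\dots\wedge dx_s\wedge\dlog z/(b_1\cdots b_q)$. Hence $\Spec R'$ is a component of $\widetilde F$ with simple generic point, and its residue form is $\pm\omega\wedge\dlog z$.

It suffices to show that $R$ is contained in the normalization of $R'$. So let $E$ be a prime divisor on the normalization of $\Spec R'$; we show that $\ord_E\geq0$ on $R$. This is clear if $\ord_Ea=0$, because $R[1/a]=R'[1/a]$. Assume that $\ord_Ea>0$. Then $E$ is $\widetilde G$-invariant. Let $v$ be the restriction of $\ord_E$ to $k(X)$. By Lemmas \ref{conductor} and \ref{lower},
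\begin{equation}\label{squeeze}
1\geq\ord_E(\omega\wedge\dlog z)+1\geq A_{X_r}(v),
\end{equation}
and the second inequality is strict unless the centre of $E$ is on $Y(\chi)$.

\smallskip
\emph{Case 1: $v$ is non-trivial.} Since $X_r$ is terminal, $v$ is the valuation of a prime divisor of $X_r$, and the centre $\xi$ of $E$ is on $Y(\chi)$. Being invariant, $\xi$ is a point of codimension one of $Y_W$. By symmetry we may assume that only one of the $a_i$, say $a_{i_0}$, vanishes at $\xi$. Then the $z_{il}$ with $i\neq i_0$ are units of $R'\otimes\cO_{Y,\xi}$, and their degrees generate $\bZ^{pq}$. The $\bZ^{pq}$-graded rings $R'\otimes\cO_{Y,\xi}\subset R\otimes\cO_{Y,\xi}$ have the same part of degree zero, so they coincide. Hence $\ord_E\geq0$ on $R$.

\smallskip
\emph{Case 2: $v$ is trivial.} We show that this cannot happen. There is a linear form $\ell$ on $\Lambda\oplus\bZ^{pq}$ with $\ord_Eh=\ell(\deg h)$ for homogeneous $h$. We call this number the weight of $h$. All coordinates have non-negative weight, the $x_i$ with $i\in I$ have weight zero, and $a$ has positive weight. So we are in the fibre case, $\ell|_\Lambda$ is a positive multiple of $\lambda$, and the centre of $E$ is not on $Y(\chi)$. By \eqref{squeeze} and Lemma \ref{conductor}, the generic point of $E$ maps to a simple point of $\widetilde F$. Near this point $\widetilde F$ is non-singular, and we may regard $E$ as a divisor on it.

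Let $F_0\subset\widetilde F$ be the locus where the coordinates of positive weight are zero and the other coordinates are non-zero. It contains the generic point of $E$, and it is cut out by those equations \eqref{matrix} which have weight zero. Choose $i_1$ and $l_1$ such that $a_{i_1}$ and $b_{l_1}$ have positive weight. An equation of weight zero for $a_i$ can be solved for $z_{il_1}$, and one for $b_l$ can be solved for $z_{i_1l}$. Each of these variables occurs in only one equation of weight zero. Thus $F_0$ is irreducible, and its function field is generated by algebraically independent homogeneous elements.

Since $a$ vanishes on $F_0$, the generic point of $F_0$ is that of $E$. An invariant element of $k(E)$ is a quotient of two homogeneous functions of the same degree, so it is the residue of an element of $k(X)$. As $v$ is trivial, we get $k(X)\simeq k(E)^{\widetilde G}$. Hence $X$ is rational, contrary to \ref{setting}.
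\end{proof}

\begin{claim}\label{sheaf}
The algebra $\cR$ is locally finitely generated.
\end{claim}

\begin{proof}
The part of $R$ of degree $(d,e)\in\Lambda\oplus\bZ^{pq}$ is the space of sections of the class $L_d+\sum e_{il}B_{il}$ on $\varphi^{-1}(Z_W)$. On this open set each basis element of $\Gamma$ is zero, or some $\dv(x_j)$, or some $B_{il}$ with $i,l\geq1$. So there is a homomorphism $\psi:\Gamma\to\Lambda\oplus\bZ^{pq}$ with $\cR(Z_W)\simeq\bigoplus_{D\in\Gamma}R_{\psi(D)}$. This is the ring of $\widetilde G$-invariants of the group algebra $R[\Gamma]$, where $D$ has degree $-\psi(D)$. It is finitely generated by Claim \ref{finite}.
\end{proof}

\begin{thm}\label{strong}
Let $X$ be an irreducible $\D$-regular divisor on a proper toric variety. Then $X$ is birational to a projective $\bQ$-factorial terminal variety $X'$ such that either a positive multiple of $K_{X'}$ is basepoint free, or $X'$ has a Fano fibration of relative Picard number one.
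\end{thm}

\begin{proof}
After a subdivision of $\D$ we are in the situation of \ref{newton}. For $n\leq3$ the assertion is the classical theory of curves and surfaces. If $\dim P<n$, then $X$ is birational to the product of $\bP^{n-\dim P}$ and a non-singular projective variety. If $X$ is rational, we take a projective space. So we may assume \ref{setting}. The rest follows the argument of Hu and Keel \cite{HK}, carried out over $Z$.

Let $G_\Gamma$ be the torus with character lattice $\Gamma$. It acts on the normal variety $\cY=\Spec_Z\cR$. By Lemma \ref{lefschetz} there are an ample Cartier divisor $D_0\in\Gamma$ and an element $K\in\Gamma_\bQ$ with $K\sim_\bQ K_{X_r}$. Localizing at sections of multiples of $D_0$ shows that $\cY(D_0)=\Spec_{X_r}\bigoplus_{D}\cO(D)$. Its part $\cY^\circ$ over the non-singular locus of $X_r$ is a torsor and consists of $D_0$-stable points. Over each affine open subset of $Z$, the varieties $\cY^\circ$ and $\cY$ have the same regular functions. So $\cY\setminus\cY^\circ$ has codimension at least two.

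Choose homogeneous generators of $\cR$ over a finite affine covering of $Z$, and define walls by their degrees. The description of the quotients in \ref{GIT} and \ref{wall} holds over each member of the covering. For general $\eta\in\Gamma_\bQ$ with $\cY(\eta)\neq\emptyset$, let $X_\eta=\cY(\eta)/G_\Gamma$. This is a normal projective variety, and outside codimension two it is an open subset of $X_r$. The transform of $D\in\Gamma$ on it has the $\bQ$-Cartier class $L_D$. Hence $X_\eta$ is $\bQ$-factorial, and $K_{X_\eta}\sim_\bQ L_K$.

Take a sufficiently general $\eta$ close to $D_0$. Then $\cY^\circ\subset\cY(\eta)\subset\cY(D_0)$, so there is a small morphism $X_\eta\to X_r$. It is crepant, and $X_\eta$ is terminal. In the minimal case we put $X'=X_\eta$.

In the fibre case we follow the ray $\eta+tK$. For large $t$ this divisor has negative degree on the generic fibre of $\varphi$, so $\cY(\eta+tK)=\emptyset$. Let $\eta_0$ be the last point of the ray with non-empty semistable locus, and let $X'$ be the quotient just before $\eta_0$. Each earlier wall gives a diagram as in Lemma \ref{negativity}, so $X'$ is terminal. Consider the morphism $X'\to\Proj_Z\bigoplus_m\cR_{m\eta_0}$. If it were generically finite, $\eta_0$ would be big over $Z$, and then $\cY(\eta_0+\epsilon K)$ would not be empty for small $\epsilon>0$. By \ref{wall}, the divisor $-K_{X'}$ is relatively ample, and the $L_D$ with $D$ on the wall are relatively numerically trivial. So the Stein factorization is a Fano fibration of relative Picard number one.
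\end{proof}

\section{\bf Examples}

The characteristic of $k$ remains arbitrary.

\begin{exmp}
Let $\Lambda=\bZ^2$. Take coordinates $x_0,\dots,x_a$ of degree $(1,0)$, $y_0,\dots,y_b$ of degree $(1,1)$ and $z_0,\dots,z_e$ of degree $(0,1)$, where $a>e\geq1$. For $\chi=(2,1)$ the quotient $V$ is a projective bundle over $\bP^a$. Let $X$ be cut out by $c$ general equations of degrees $(m_i,m_i)$, where $1\leq c\leq b$, $m_i>0$ and $\sum m_i=a+b+2$. Then $\gamma=(0,a-e)$, and the ray crosses only the wall spanned by $(1,1)$. The corresponding flip replaces $\bP^a\times S$ by $\bP^e\times S$, where $S\subset\bP^b$ is the complete intersection obtained by setting $x=z=0$. On the resulting minimal model the canonical divisor is the pull-back of $\cO_{\bP^e}(a-e)$. The polytope $\Box$ is an $e$-dimensional simplex, and $\kappa(X)=e$.
\end{exmp}

\begin{exmp}
Let $X\subset\bP^1\times\bP^m$, $m\geq3$, be given by
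$$h(y)=0,\qquad x_0g_0(y)+x_1g_1(y)=0,$$
where $h$ is a general form of degree at least $m+2$ and $g_0,g_1$ are general linear forms. Then $X$ is $\D$-regular. It is a blow-up of the hypersurface $\{h=0\}$, so it is of general type. But $K_V+D_1+D_2$ has degree $-1$ on the fibres of $V\to\bP^m$, and so $\Box=\emptyset$. Thus the non-vanishing statement \cite[Corollary 1.15]{Ishii} fails in codimension two, and the hypothesis of Proposition \ref{polytope}(ii) cannot be dropped. Here the program consists of one step of type (c), which discards the second equation.
\end{exmp}

\begin{exmp}\label{nonfactorial}
Let $d\geq5$, and let $\overline X\subset\bP^4$ be defined by
$$f=x_0h+\prod_{i=1}^d(x_1-\alpha_ix_2),$$
where the form $h$ of degree $d-1$ and the $\alpha_i$ are general. On each face of the Newton polytope the differences of the exponents generate a saturated lattice. By Bertini's theorem the transform of $\overline X$ is therefore $\D$-regular for a fan as in \ref{newton}.

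For a weight $\mu\in\bZ_{\geq0}^5$ with some entry zero, the order of $f$ is $\min(\mu_0,d\mu_1,d\mu_2)$. This is at most $\sum\mu_j-2$ whenever $\sum\mu_j\geq2$. Hence only the five rays of $\bP^4$ give inequalities which touch $\Box$, and puffing up returns $\overline X$ itself. However, the surfaces $\{x_0=x_1-\alpha_1x_2=0\}$ and $\{h=x_1-\alpha_2x_2=0\}$ on the threefold $\overline X$ meet in a non-empty finite set. So $\overline X$ is not $\bQ$-factorial. A model as in Theorem \ref{strong} is obtained by blowing up the planes $\{x_0=x_1-\alpha_ix_2=0\}$ one after another.
\end{exmp}

\end{document}
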